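\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}
\title[Nonlinear Stefan problems in all dimensions]{Nonlinear Stefan problems in all space dimensions: Convergence, sharp thresholds and transition speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $u_t=\Delta u+f(u)$ in a domain $\Omega(t)\subset\R^N$ whose boundary moves by the Stefan condition, with $f$ of bistable or combustion type. For $N=1$, Du, Lou and Zhou determined the limits of the solutions at the transition between spreading and vanishing, and the speed of their free boundaries. We solve both problems for every $N\ge2$, with no symmetry of the data and no hypothesis on the steady states. First, the threshold is sharp and each transition solution converges to a single ground state, except in the planar combustion case, where it converges to the ignition temperature. Second, we find the transition speed with exact constants. For combustion, the radius of $\Omega(t)$ grows like $\sqrt{t/\ln t}$ if $N=2$ and like $t^{1/N}$ if $N\ge3$. For bistable $f$ it is $|f'(0)|^{-1/2}(\ln t-\frac{N-1}{2}\ln\ln t)+c+o(1)$. Whenever the limit is a ground state, the free boundary approaches a sphere about its center.
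\end{abstract}

\maketitle

\section{Introduction}

Du and Lou \cite{DLou} and Du, Lou and Zhou \cite{DLZ} described the long-time dynamics of bistable and combustion equations with free boundaries on the line. The second paper points out that the theory in higher dimensions is less complete. Our purpose is to supply that theory for the solutions lying between spreading and vanishing. For combustion nonlinearities, the answers for $N=1$, $N=2$ and $N\ge3$ are all different.

The problem is
\begin{equation}\label{p}
\left\{\begin{array}{ll}
u_t=\Delta u+f(u), & x\in\Omega(t),\ t>0,\\
u=0,\quad u_t=\mu|\nabla u|^2, & x\in\Gamma(t):=\partial\Omega(t),\ t>0,\\
u(0,x)=u_0(x), & x\in\Omega(0)=\Omega_0,
\end{array}\right.
\end{equation}
where $\mu>0$, $\Omega_0\subset\R^N$ is a bounded domain with $C^2$ boundary, and $u_0$ belongs to
\[
\mathcal X(\Omega_0):=\{\phi\in C^1(\overline\Omega_0):\ \phi>0\text{ in }\Omega_0,\ \phi=0\text{ on }\partial\Omega_0\}.
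\]
We assume that $f\in C^2([0,\infty))$ and that, for some $\theta\in(0,1)$,
\[
f(0)=f(\theta)=f(1)=0,\quad f>0\text{ in }(\theta,1),\quad f<0\text{ in }(1,\infty),\quad f'(1)<0.
\]
Such an $f$ is {\bf bistable} if $f<0$ in $(0,\theta)$, $f'(0)<0$ and $\int_0^1f>0$. We then put $\kappa:=\sqrt{-f'(0)}$. It is of {\bf combustion type} if $f=0$ in $[0,\theta]$ and $f$ is nondecreasing in $[\theta,\theta+\delta_0]$ for some $\delta_0>0$. These are the definitions of \cite{DLZ}, with $C^2$ in place of $C^1$.

We extend $u$ by zero outside $\Omega(t)$. For $N\ge2$ the free boundary can develop singularities, so \eqref{p} is understood in the weak sense:
\begin{equation}\label{weak}
H_t=\Delta u+f(u)\ \text{ in distributions},\qquad H:=u+\mu^{-1}\one_{\Omega(t)}.
\end{equation}
We rely on the following results of Du and Guo \cite{DG} and Du, Matano and Wang \cite{DMW}.

\smallskip\noindent
{\bf Theorem A.} {\it
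\begin{itemize}
\item[(i)] Problem \eqref{p} has a unique global weak solution, and the comparison principle holds. The solution is bounded and continuous, and $\Omega(t)=\{u(t,\cdot)>0\}$ is bounded and nondecreasing in $t$.
\item[(ii)] If $x$ lies in a half-space disjoint from $\overline\Omega_0$, and $x^*$ is its mirror image in the boundary of that half-space, then $u(t,x)\le u(t,x^*)$.
\item[(iii)] Either $\Omega_\infty:=\bigcup_t\Omega(t)$ is bounded and $u(t,\cdot)\to0$ uniformly, or $\Omega_\infty=\R^N$. In the second case, for large $t$ the free boundary is of class $C^{2,\alpha}$ in $(t,x)$ and the solution is classical.
\end{itemize}}
\smallskip

The first alternative in (iii) is called {\bf vanishing}. {\bf Spreading} means that $\Omega_\infty=\R^N$ and $u(t,\cdot)\to1$ locally uniformly. A solution that does neither is a {\bf transition solution}. We measure the size of $\Omega(t)$ by the radius $h(t)$ of a ball of the same volume.

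A {\bf ground state} is a positive solution of $\Delta V+f(V)=0$ in $\R^N$ that tends to $0$ at infinity. Since $f'\le0$ near $0$, it is radial about some point, with $V'(r)<0$ for $r>0$ \cite{LN}. There is a constant $A=A(V)>0$ such that, for large $r$,
\begin{equation}\label{tail}
V(r)=\begin{cases}[A+o(1)]\,r^{-(N-1)/2}e^{-\kappa r}&\text{in the bistable case},\\ A\,r^{2-N}&\text{in the combustion case, }N\ge3.\end{cases}
\end{equation}

In dimension one, the results of \cite{DLou,DLZ} read as follows.

\smallskip\noindent
{\bf Theorem B.} {\it Let $N=1$. In a family of data $\sigma\phi$, $\sigma>0$, at most one value of $\sigma$ gives a transition solution. If $f$ is bistable, a transition solution converges to a ground state and $h(t)=\kappa^{-1}\ln t+O(1)$. If $f$ is of combustion type, it converges to $\theta$ and $h(t)=2\xi_0\sqrt t\,[1+o(1)]$, where $2\xi_0e^{\xi_0^2}\int_0^{\xi_0}e^{-s^2}ds=\mu\theta$.}
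\smallskip

The proofs depend on counting zeros, which cannot be done for nonradial solutions. Moreover, for $N\ge2$ ground states need not be unique or nondegenerate. Our first theorem shows that convergence holds nevertheless.

\begin{thm}\label{conv}
Let $N\ge2$, and let $f$ be bistable or of combustion type. Every transition solution has $\Omega_\infty=\R^N$ and behaves as follows as $t\to\infty$.
\begin{itemize}
\item[(i)] If $f$ is bistable, or if $f$ is of combustion type and $N\ge3$, there are a ground state $V$ and a point $x_0$ such that
\[
u(t,x)\to V(|x-x_0|)\quad\text{uniformly in }\R^N.
\]
\item[(ii)] If $f$ is of combustion type and $N=2$, then $u(t,\cdot)\to\theta$ locally uniformly.
\end{itemize}
For each $\phi\in\mathcal X(\Omega_0)$ there is $\sigma^*\in(0,\infty]$ such that the solution with $u_0=\sigma\phi$ vanishes for $\sigma<\sigma^*$, spreads for $\sigma>\sigma^*$, and is a transition solution for $\sigma=\sigma^*$.
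\end{thm}

The threshold $\sigma^*$ is finite if, for example, $\Omega_0$ contains a large ball (Lemma \ref{crit}). Our second theorem gives the transition speed.

\begin{thm}\label{speed}
Let $N\ge2$ and let $u$ be a transition solution. In case {\rm(i)} of Theorem \ref{conv}, let $V$ and $x_0$ be as there, and let $A=A(V)$.
\begin{itemize}
\item[(i)] If $f$ is bistable, then uniformly for $x\in\Gamma(t)$,
\[
|x-x_0|=\frac1\kappa\Big[\ln t-\frac{N-1}2\ln\ln t+\ln\big(2\mu A\kappa^{(N+3)/2}\big)\Big]+o(1).
\]
\item[(ii)] If $f$ is of combustion type and $N\ge3$, then
\[
h(t)=\big[N(N-2)\mu A\,t\big]^{1/N}[1+o(1)],
\]
and $|x-x_0|=h(t)+o(1)$ uniformly for $x\in\Gamma(t)$.
\item[(iii)] If $f$ is of combustion type and $N=2$, then
\[
h(t)=2\sqrt{\frac{\mu\theta\,t}{\ln t}}\;[1+o(1)],
\]
and $|x|=h(t)+O(1)$ uniformly for $x\in\Gamma(t)$.
\end{itemize}
\end{thm}

In (i) and (ii) the free boundary loses all memory of the shape of $\Omega_0$, without any rescaling. In (iii) the constant depends on $f$ only through $\theta$, however flat $f$ is at that point.

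Problem \eqref{p} was proposed by Du and Lin \cite{DLin} as a model for an invading species. In higher dimensions, radial spreading solutions are described in \cite{DMZ}. The long-time behavior for monostable and bistable $f$ is classified in \cite{DLZ2}. The bistable half of Theorem \ref{conv} overlaps with that work, and we claim no priority for the common part. We prove it in full because Theorem \ref{speed}(i) rests on it. Theorem B was refined in \cite{LMPZ}, but we know of no earlier result on the transition speed for $N\ge2$.

For the Cauchy problem, sharp thresholds are due to Zlato\v s \cite{Z} and Du and Matano \cite{DM} when $N=1$, and to Pol\'a\v cik \cite{P} for bistable $f$ in $\R^N$. Convergence under nondegeneracy conditions on the zeros of $f$ is proved in \cite{BJP,DP}. Muratov and Zhong \cite{MZ} found, by energy methods, that the combustion threshold state changes between $N=2$ and $N=3$. They treat radially nonincreasing data, under hypotheses on the steady states. Zhou \cite{Zh} recently obtained the same picture for radial solutions of the porous medium equation, assuming for $N\ge3$ that no nonconstant radial steady state tends to $\theta$. The rates $t^{1/N}$ and $\sqrt{t/\ln t}$ are known for the classical Stefan problem outside a body held at a prescribed temperature \cite{QV}. In \eqref{p} the heat source is an unstable part of the solution itself, and the main task is to control its size, position and strength.

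Our proofs have three main ingredients. The first is a reflection argument in which the hyperplane moves in time, so as to absorb the error caused by the free boundary. This fixes the center $x_0$. The device of absorbing errors by a shift comes from Fife and McLeod \cite{FM}. The second is a version of Matano's lap number argument \cite{M} that tolerates integrable errors. Applied to spherical means, it selects the ground state in the combustion case. The third is a differential inequality between the energy and the area of $\Omega(t)$, which yields the planar law without locating the reaction zone.

Section 2 identifies the possible limits and proves that the threshold is sharp. Section 3 contains the reflection argument. The bistable case is completed in Section 4, the combustion case with $N\ge3$ in Section 5, and the planar combustion case in Section 6.

\section{Localization and the Sharp Threshold}

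We write $B_r(p)$ for open balls and $B_r=B_r(0)$. Spatial integrals of expressions in $u$ are taken over $\Omega(t)$. Positive constants $c,C$ may depend on the solution but not on $t$, and $L$ is a bound for $|f'|$ on the range of the solutions considered.

Fix $R_0$ with $\overline\Omega_0\subset B_{R_0}$. If $|y|\ge|x|+2R_0$, the hyperplane bisecting $x$ and $y$ has distance at least $(|y|-|x|)/2\ge R_0$ from the origin. So Theorem A(ii) gives
\begin{equation}\label{refl}
u(t,y)\le u(t,x)\quad\text{if }|y|\ge|x|+2R_0.
\end{equation}
Hence $\max u(t,\cdot)$ is attained in $\overline B_{2R_0}$, and
\begin{equation}\label{shell}
B_{h(t)-2R_0}\subset\Omega(t)\subset B_{h(t)+2R_0}.
\end{equation}
Integrating \eqref{weak}, we get
\begin{equation}\label{mass}
\mu^{-1}|\Omega(t)|+\int u(t,\cdot)=\int H(0,\cdot)+\int_0^tM,\qquad M(t):=\int f(u(t,\cdot)).
\end{equation}
Since $\Omega(t)$ expands, \eqref{weak} also shows that $u_t\le\Delta u+f(u)$ in all of $\R^N$. Put
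\[
F(u):=\int_0^uf,\qquad E(t):=\int\Big(\frac12|\nabla u|^2-F(u)\Big).
\]

\begin{lem}\label{crit}
{\rm(i)} If $u(t_0,\cdot)\le\theta$ for some $t_0$, then $u$ vanishes.

{\rm(ii)} For each $\epsilon>0$ there is $\rho_\epsilon$ such that $u$ spreads if $u(t_0,\cdot)\ge\theta+\epsilon$ on a ball of radius $\rho_\epsilon$.

{\rm(iii)} If the solution is classical at time $t_0$ and $E(t_0)<0$, then $u$ spreads.
\end{lem}

\begin{proof}
In case (i) we have $f(u)\le0$ for $t\ge t_0$, so $|\Omega(t)|$ is bounded by \eqref{mass}.

Let $D\subset\Omega(t_0)$ be a smooth bounded domain. Let $v$ solve $v_t=\Delta v+f(v)$ in $D$ with zero boundary values and $0\le v(t_0,\cdot)\le u(t_0,\cdot)$. We claim that $u$ spreads unless $v\to0$. If $v\not\to0$, then $\Omega_\infty=\R^N$, because $u\ge v$. Along a sequence $t_n\to\infty$, $v(t_n+\cdot,\cdot)$ tends to a positive steady state $\psi$ in $D$, and $u(t_n+\cdot,\cdot)$ tends to an entire solution. The latter exceeds $\psi$ on $\overline D$ by the strong maximum principle. So $u\ge\psi$ at some time, and hence at all later times.

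Every entire solution arising as a limit of $u$ therefore dominates the increasing limit $\psi_\infty$ of the solution of the Cauchy problem with datum $\psi\one_D$. Sliding $\psi$ under the steady state $\psi_\infty$ gives $\psi_\infty\ge\max\psi>\theta$. Comparison with $\xi'=f(\xi)$ gives $\psi_\infty\ge1$ and $\limsup\max u\le1$. This proves the claim.

For (iii), take $D=\Omega(t_0)$ and $v(t_0,\cdot)=u(t_0,\cdot)$. The energy of $v$ stays below $E(t_0)<0$, so $v\not\to0$. For (ii), note that since $F(1)>0$, some ball carries a positive Dirichlet steady state $\psi<1$. As $\rho\to\infty$, the Dirichlet solution in $B_\rho$ with datum $\theta+\epsilon$ tends to a solution of $\xi'=f(\xi)$ with $\xi(\infty)=1$. For large $\rho$ it therefore exceeds $\psi$ at some time, and the claim applies.
\end{proof}

Let $u$ now be a transition solution. Then $\Omega_\infty=\R^N$. We shift time so that $u$ is classical for $t\ge0$; this preserves \eqref{refl}--\eqref{mass} with the same $R_0$. The normal velocity of $\Gamma(t)$ is $\mu|\nabla u|>0$, so
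\begin{equation}\label{energy}
E'=-\int u_t^2-\frac\mu2\int_{\Gamma(t)}|\nabla u|^3<0.
\end{equation}
By Lemma \ref{crit} and \eqref{refl},
\begin{equation}\label{basic}
E>0,\qquad\int_0^\infty\!\!\int u_t^2\le E(0),\qquad u<\theta+\epsilon\ \text{ for }|x|\ge\rho_\epsilon+2R_0.
\end{equation}
Let $\omega(u)$ be the set of limits of $u(t_n,\cdot)$ in $C^2_{loc}$ with $t_n\to\infty$. It is compact. By \eqref{basic} and parabolic estimates, $u_t\to0$ locally uniformly, so $\omega(u)$ consists of steady states $V$. They satisfy $\max V\ge\theta$ by Lemma \ref{crit}(i), and $0<V<1$ by \eqref{basic} and the strong maximum principle. After a further shift of time, $u<1$ for all $t\ge0$.

\begin{prop}\label{loc}
{\rm(i)} If $f$ is bistable, then $u\le C_\gamma e^{-\gamma|x|}$ for every $\gamma\in(0,\kappa)$.

{\rm(ii)} If $f$ is of combustion type and $N\ge3$, then $u\le C(1+|x|)^{2-N}$.

{\rm(iii)} If $f$ is of combustion type and $N=2$, then $\omega(u)=\{\theta\}$.
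\end{prop}

\begin{proof}
(i) Choose $\epsilon$ with $F<0$ on $(0,\theta+\epsilon]$. By \eqref{basic} and $E(t)\le E(0)$, the integral $\int|F(u)|$ is bounded. So $|\{u(t,\cdot)\ge\eta\}|$ is bounded for each $\eta>0$. By \eqref{refl}, $u\to0$ as $|x|\to\infty$, uniformly in $t$. Outside a large ball $u_t\le\Delta u-\gamma^2u$, and we compare with $Ce^{-\gamma|x|}$.

(ii) By comparison with $C|x|^{2-N}$, it suffices to show that $\{u\ge\theta\}$ stays in a fixed ball. Suppose not. Then there are $t$ and arbitrarily large $\ell$ such that $u(t,x)\ge\theta$ at a point with $|x|=\ell$, while $u<\theta$ for $|x|>\ell$ up to time $t$. By \eqref{refl}, $u(t,\cdot)\ge\theta$ on $B_{\ell/2}$. By \eqref{basic},
\[
\|u(t,\cdot)-u(\tau,\cdot)\|_2^2\le E(0)(t-\tau)\qquad(0\le\tau\le t).
\]
Taking $\tau=0$ shows that $t\ge c\ell^N\ge\ell^2$. For $\tau\in J:=[t-\ell^2,t]$ we obtain $\|u(\tau,\cdot)\|^2_{L^2(B_\ell)}\ge c\ell^N$, since $N\ge3$. Hardy's inequality then gives $\int|\nabla u(\tau,\cdot)|^2\ge c\ell^{N-2}$.

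Testing \eqref{weak} with a cutoff between $B_\ell$ and $B_{2\ell}$ gives $\int_JM\le C\ell^N$. For small $\epsilon$, the monotonicity of $f$ gives $F\le\epsilon f$ on $[0,\theta+\epsilon]$. So $\int F(u)\le\epsilon M+C_\epsilon$ by \eqref{basic}. Averaging $E$ over $J$, we find
\[
E(0)\ge(c-C\epsilon)\ell^{N-2}-C_\epsilon .
\]
This is false if $\epsilon$ is small and $\ell$ is large.

(iii) Each $V\in\omega(u)$ is a bounded superharmonic function in the plane. So it is a constant zero of $f$ in $[\theta,1)$.
\end{proof}

Part (iii) is Theorem \ref{conv}(ii). In cases (i) and (ii), $\omega(u)$ consists of ground states, and the limits are uniform in $\R^N$. These ground states have $V''(0)=-f(V(0))/N<0$, and their centers lie in the convex hull of $\overline\Omega_0$ by Theorem A(ii). Hence for large $t$ the function $u(t,\cdot)$ has a unique maximum point $z(t)\in B_{R_0}$, which depends continuously on $t$.

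We shall need a standard property of the linearized operator.

\begin{lem}\label{form}
Let $V$ be a ground state centered at $0$, and let $\varphi\in H^1(\R^N)$ have mean zero on the spheres about $0$. Then
\[
\mathcal Q(\varphi):=\int_{\R^N}\big(|\nabla\varphi|^2-f'(V)\varphi^2\big)\ge0,
\]
with equality only if $\varphi=\xi\cdot\nabla V$ for some $\xi\in\R^N$.
\end{lem}

\begin{proof}
Expand $\varphi$ in normalized spherical harmonics. Their eigenvalues satisfy $\lambda\ge N-1$, with equality only in degree one. The function $V'$ solves the linearized radial equation with $\lambda=N-1$ and has no zero for $r>0$. So a component $g\in C_c^\infty(0,\infty)$ contributes
\[
\int_0^\infty\Big[V'^2\big((g/V')'\big)^2+\frac{\lambda-N+1}{r^2}\,g^2\Big]r^{N-1}dr
\]
to $\mathcal Q$. By density and Fatou's lemma, a general component contributes at least this much.
\end{proof}

We close this section with the last assertion of Theorem \ref{conv}. The comparisons with translated and rescaled solutions follow \cite{Z,DM}; see also \cite{Zh}.

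\begin{proof}[Proof of the sharp threshold]
The solutions $u_\sigma$ with data $\sigma\phi$ increase with $\sigma$, and they vanish for small $\sigma$. Subtracting the identities \eqref{mass} and using Gronwall's inequality, we see that $\sigma\mapsto u_\sigma(t,\cdot)$ is continuous in $L^1$. Since $u_t\le\Delta u+Lu$, we have $\|u(t+1,\cdot)\|_\infty\le C\|u(t,\cdot)\|_1$. So the vanishing values of $\sigma$ form an open set, by Lemma \ref{crit}(i). The spreading values form an open set by Lemma \ref{crit}(ii) and \eqref{refl}. It remains to exclude two transition solutions $u=u_\sigma$ and $\tilde u=u_{\tilde\sigma}$ with $\sigma<\tilde\sigma$.

For large $t_0$, the strong maximum principle and Hopf's lemma give $\tilde u(t_0,\cdot)>u(t_0,\cdot)$ on $\overline{\Omega(t_0)}$. Hence $\tilde u(t,x)\ge u(t,x+y)$ for $t\ge t_0$ and all small $y$.

In cases (i) and (ii) of Proposition \ref{loc}, we obtain ground states $V,\tilde V$ such that the closed set $Y:=\{y:\tilde V\ge V(\cdot+y)\}$ contains a neighborhood of $0$. If the two functions touched for some $y\in Y$, then $\tilde V$ would be a translate of $V$, and it could not dominate two different translates. So the inequality is strict for all $y\in Y$. The maximum principle outside a large ball, where $f'\le0$, now shows that $Y$ is open. Thus $Y=\R^N$ and $\tilde V\ge\max V$, which is absurd.

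In case (iii), take $t_0$ so large that $u<\theta+\delta_0/2$ for $t\ge t_0$. For $\lambda<1$ close to $1$, put $\underline u(t,x):=\lambda^{-2}u(t_0+\lambda^2t,\lambda x)$. Then
\[
\underline u_t-\Delta\underline u=f(\lambda^2\underline u)\le f(\underline u),
\]
and $\underline u_t=\lambda^2\mu|\nabla\underline u|^2$ on its free boundary. So $\underline u$ is a lower solution, and $\underline u(0,\cdot)\le\tilde u(t_0,\cdot)$. Letting $t\to\infty$ gives $\theta\ge\lambda^{-2}\theta$, a contradiction.
\end{proof}

\section{A Reflection Argument with Moving Hyperplanes}

In this section $u$ is a transition solution in case (i) or (ii) of Proposition \ref{loc}. Put $\nu:=0.9\kappa^2$ in the bistable case and $\nu:=0$ in the combustion case. Fix any $R>2R_0+1$ so large that $\overline{\Omega(0)}\subset B_{R/2}$ and
\begin{equation}\label{R}
u(t,x)<\theta\quad\text{and}\quad f'\le-\nu\ \text{ on }[0,u(t,x)]\qquad\text{for }|x|\ge R/2,\ t\ge0.
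\end{equation}
For $y=(s,x')\in[0,\infty)\times\R^{N-1}$ and $\lambda\in\R$, let
\[
x^\pm:=(\lambda\pm s,x'),\qquad w(t,y;\lambda):=u(t,x^+)-u(t,x^-).
\]
Then $w\le0$ for $\lambda\ge R_0$. We write $e_1=(1,0,\dots,0)$.

\begin{lem}\label{key}
There are $T_0,c_0>0$ with the following property. Let $T_0\le T<T'$, and let $\Lambda\in C^1([T,T'])$ satisfy $\Lambda\ge-R_0$ and $\Lambda'\ge0$. Let $\beta(t,y)\ge0$ be continuous, of class $C^{1,2}$ for $t>T$ and $s>0$, with $\beta(t,e_1)\le c_0/2$ and
\begin{equation}\label{beta}
\beta_t-\Delta\beta\ge\begin{cases}L\beta-c_0\Lambda'(t)s,&|y|\le R,\\-\nu\beta,&R<|y|\le2h(t).\end{cases}
\end{equation}
Suppose that the inequality
\begin{equation}\label{wb}
w(t,y;\lambda)\le\beta(t,y)\qquad(\lambda\ge\Lambda(t))
\end{equation}
holds when $t=T$, and also whenever $x^-\notin\Omega(t)$. Then it holds for all $t\in[T,T']$ and all $y$.

If \eqref{wb} holds for all $t\ge T$ and $\beta(t,e_1)\to0$, then $\limsup_{t\to\infty}z_1(t)\le\Lambda(\infty)$.
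\end{lem}

\begin{proof}
A ground state centered at $\zeta$ has the form $g(|x-\zeta|^2)$, with $g'<0$ on $[0,\infty)$. For such a function, $w/s$ is a negative multiple of $\lambda-\zeta_1$, and $w_\lambda/s<0$ at $\lambda=\zeta_1$. Both statements hold up to $s=0$. The quotients $w/s$ and $w_\lambda/s$ are averages of $2\partial_1u$ and $2\partial_{11}u$, so they are continuous under $C^2_{loc}$ convergence. Since $\omega(u)$ is compact, there are $\eta_0,c_0,T_0$ such that for $t\ge T_0$, $|\lambda|\le R_0$ and $|y|\le R$:
\begin{itemize}
\item[(a)] $w_\lambda\le-c_0s$ if $|\lambda-z_1(t)|\le\eta_0$;
\item[(b)] $w\le0$ if $\lambda\ge z_1(t)+\eta_0$;
\item[(c)] $w\ge c_0s$ if $\lambda\le z_1(t)-\eta_0$.
\end{itemize}
We may also assume $h(T_0)\ge3R_0$.

Suppose \eqref{wb} fails. Put $\eta(t):=\epsilon e^{(L+1)t}$, with $\epsilon>0$ small and $\eta(T')<c_0/2$. There is a first time $t>T$ at which $w=\beta+\eta$ for some $y$ and some $\lambda\ge\Lambda(t)$. At this point $s>0$, $|\lambda|\le R_0$, and both $x^+$ and $x^-$ lie in $\Omega(t)$. In particular $|y|\le2h(t)$, and $w_t=\Delta w+cw$, where $c$ is a difference quotient of $f$. Maximality in $\lambda$ gives $w_\lambda\le0$. Differentiating in $t$ with $\lambda-\Lambda(t)$ fixed, and using maximality in $y$, we get
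\[
0\le cw+\Lambda'w_\lambda-(\beta_t-\Delta\beta)-(L+1)\eta<c\beta+\Lambda'w_\lambda-(\beta_t-\Delta\beta).
\]
If $|y|>R$, then $c\le-\nu$ by \eqref{R}, and this contradicts \eqref{beta}. Let $|y|\le R$. Case (b) is excluded because $w>0$. Case (c) is excluded because $w(t,e_1;\lambda)\le\beta(t,e_1)+\eta<c_0$. So (a) holds, and \eqref{beta} is again contradicted.

For the last assertion, we may assume that $\lambda:=\Lambda(\infty)$ is finite. Every $V\in\omega(u)$ then satisfies $V((\lambda+1)e_1)\le V((\lambda-1)e_1)$. So the first coordinate of its center is at most $\lambda$.
\end{proof}

\section{Convergence and Transition Speed in the Bistable Case}

Here $f$ is bistable and $u$ is a transition solution. We prove Theorem \ref{conv}(i) for such $f$, and Theorem \ref{speed}(i), in five steps.

\smallskip\noindent
{\bf Step 1:} {\it Upper and lower solutions.}

Let $V$ be a ground state profile. Besides \eqref{tail}, it satisfies $V'/V\to-\kappa$. Fix $\epsilon\in(0,1/2)$ and $k_\pm\in(0,2]$, and put
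\[
U_\pm:=k_\pm(V\mp V^{3/2}),\qquad p_\pm:=(1\pm\epsilon)\kappa,\qquad m_\pm:=\frac{1\mp\epsilon}{\mu k_\pm\kappa(\kappa+p_\pm)}.
\]
As in \cite{DLZ}, we define trial free boundaries by $V(\rho_\pm(t))=m_\pm/t$. Let $r$ denote the distance to a fixed point. For $R_1\le r\le\rho_\pm(t)$ set
\[
u_\pm:=U_\pm(r)-J_\pm,\qquad J_\pm:=U_\pm(\rho_\pm)\,e^{p_\pm(r-\rho_\pm)}.
\]
In this step $o(1)$ tends to $0$ as $R_1\to\infty$, uniformly in $k_\pm$ and in this range of $(t,r)$. We have $0\le J_\pm\le U_\pm$ and
\[
\rho_\pm'=\frac{1+o(1)}{\kappa t}=o(1),\qquad-\mu\,\partial_ru_\pm(t,\rho_\pm)=\frac{1\mp\epsilon+o(1)}{\kappa t}.
\]
Since $f(v)=-\kappa^2v+O(v^2)$ and $\Delta V^{3/2}=[\frac94\kappa^2+o(1)]V^{3/2}$, we also have
\[
\partial_tu_\pm-\Delta u_\pm-f(u_\pm)=\pm k_\pm\big[\tfrac54\kappa^2+o(1)\big]V^{3/2}+\big[p_\pm^2-\kappa^2+o(1)\big]J_\pm.
\]
So for large $R_1$, $u_+$ is an upper solution and $u_-$ is a lower solution of \eqref{p} in $r\ge R_1$.

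\smallskip\noindent
{\bf Step 2:} {\it A first lower bound for $h(t)$.}

Take $r=|x|$. Since $\omega(u)$ is a compact set of positive functions, we can choose $k_-$ so small that $u>U_-(R_1)$ on $\partial B_{R_1}$ for large $t$. We start the comparison at the moment when $\rho_-=R_1$, and obtain
\begin{equation}\label{rough}
h(t)\ge\rho_-(t-C)=[\kappa^{-1}+o(1)]\ln t\quad\text{as }t\to\infty.
\end{equation}

\smallskip\noindent
{\bf Step 3:} {\it The point $z(t)$ converges.}

Let $Z(y):=\cosh(0.9\kappa|y|)+K(1-e^{-s})$. We take $R$ large in Section 3, and then $K$ large, so that
\[
\Delta Z\le0.85\kappa^2Z\ \ (|y|\ge R),\qquad\Delta Z+(L+\kappa^2)Z\le C_1s\ \ (|y|\le R).
\]
Given a small $\delta>0$ and a large $T$, put
\[
m(t):=\delta e^{-\kappa^2(t-T)/20}+t^{-3/2},\quad\beta:=m(t)Z(y),\quad\Lambda(t):=z_1(T)+\frac{C_1}{c_0}\int_T^tm.
\]
Then \eqref{beta} holds, and $\beta(t,e_1)\le c_0/2$. The function $u(T,\cdot)$ is uniformly close to a ground state centered at $z(T)$. So $w(T,y;\lambda)\le\delta\le\beta$ for $\lambda\ge z_1(T)$. If $|\lambda|\le R_0$ and $x^-\notin\Omega(t)$, then $|y|\ge h(t)-3R_0$, and by Proposition \ref{loc} and \eqref{rough},
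\[
w\le Ce^{-0.9\kappa|y|}\le\tfrac12t^{-3/2}e^{0.9\kappa|y|}\le\beta.
\]
Lemma \ref{key} gives $\limsup z_1\le z_1(T)+C\delta+CT^{-1/2}$ for all large $T$. Hence $z_1$ converges. The other coordinates are treated in the same way, so $z(t)$ tends to a point $x_0$.

\smallskip\noindent
{\bf Step 4:} {\it The profile converges.}

We use normal hyperbolicity along a continuum of steady states, as in \cite{HR,BJP}. Let $V_a$ be the radial solution with $V_a(0)=a$, and let $I$ be the interval of limit points of $u(t,x_0)$. By Step 3, $\omega(u)=\{V_a(\cdot-x_0):a\in I\}$. Suppose $I$ is not a point, and fix a nontrivial compact interval $I'$ in its interior.

On bounded sets, $V_a$ is $C^2$ in $a$. For $r\ge R$, it is the unique small decaying solution of the exterior Dirichlet problem with boundary value $V_a(R)$. By \eqref{R} and the maximum principle, the linearization of that problem is invertible on functions of size $O(e^{-0.9\kappa r})$. By the implicit function theorem, $V_p:=V_a(\cdot-\zeta)$ is therefore $C^2$ in $p=(a,\zeta)$ near $I'\times\{x_0\}$, with derivatives of size $O(e^{-0.9\kappa|x|})$.

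The operator $\cL_p:=\Delta+f'(V_p)$ is self-adjoint and Fredholm in $L^2$. Its radial kernel has dimension at most one. By Lemma \ref{form}, its kernel is spanned by the $N+1$ functions $\partial_pV_p$.

Let $\tilde u:=u\,\chi(|x|-0.8\kappa^{-1}\ln t)$, where the smooth function $\chi$ equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. By \eqref{rough}, the cutoff takes place well inside $\Omega(t-1)$. So $\tilde u_t=\Delta\tilde u+f(\tilde u)+g$ in $\R^N$, where $g=O(e^{-0.9\kappa|x|})$ is supported in the cutoff shell. Therefore
\[
\|g\|_2\le Ct^{-2/3},\qquad|\langle g,\partial_pV_p\rangle|\le Ct^{-4/3}.
\]

There are arbitrarily late time intervals on which $u(t,x_0)$ stays in $I'$ and runs from one end of it to the other. On such an interval, orthogonal projection gives $\tilde u=V_{p(t)}+\varphi$ with $\varphi\perp\partial_pV_{p(t)}$. Here $p(t)-(u(t,x_0),x_0)$, $\|\varphi\|_2$ and $\|\varphi\|_\infty$ are all $o(1)$. From
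\[
\cL_p\varphi=\tilde u_t-g+O(\varphi^2)
\]
we get $\|\varphi\|_2\le C(\|u_t\|_2+t^{-2/3})$. Differentiating the orthogonality relation and using the same equation, we obtain
\[
|p'|\le C|\langle\tilde u_t,\partial_pV_p\rangle|\le C\big(\|\varphi\|_2^2+t^{-4/3}\big)\le C\big(\|u_t\|_2^2+t^{-4/3}\big).
\]
The right side is integrable by \eqref{basic}. So $p$ changes by $o(1)$ on these intervals, a contradiction. This proves Theorem \ref{conv}(i) for bistable $f$.

\smallskip\noindent
{\bf Step 5:} {\it The position of the free boundary.}

Let $V$ be the limit profile, $r=|x-x_0|$ and $k_\pm=1\pm\epsilon$. Put $U_*:=(1+\epsilon/2)(V-V^{3/2})$. If $R_1$ is large, then for all large $t$,
\[
U_-<u<U_*<U_+\quad\text{on }r=R_1.
\]
As in Step 2, this gives $r\ge\rho_-(t-C)$ on $\Gamma(t)$.

By the computation in Step 1, $U_*$ is a stationary upper solution. So \eqref{R} gives $u\le U_*+Ce^{-\nu t}$ for $r\ge R_1$. Since $M$ is bounded above, \eqref{mass} gives $h\le Ct^{1/N}$. Hence $e^{-\nu t}=o(U_*)$ on $\overline{\Omega(t)}\cap\{r\ge R_1\}$, and $u<U_+$ on that set at some large time $t=T$. Since $u_+(t,\cdot)\to U_+$ locally uniformly, we can compare $u$ with $u_+(t+C,\cdot)$ for $t\ge T$, if $C$ is large. Thus
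\[
\frac{m_+}{t+C}\le V(|x-x_0|)\le\frac{m_-}{t-C}\qquad\text{for }x\in\Gamma(t).
\]
Letting $t\to\infty$ and then $\epsilon\to0$, we find that $2\mu\kappa^2\,t\,V(|x-x_0|)\to1$ uniformly on $\Gamma(t)$. Together with \eqref{tail}, this is Theorem \ref{speed}(i). \qed

\section{Convergence and Transition Speed in the Combustion Case, $N\ge3$}

Throughout this section $f$ is of combustion type, $N\ge3$, $u$ is a transition solution and $t$ is large. The free boundary now acts on the reaction zone with a force of order $1/t$, which is not integrable. We therefore need precise information on its shape before Lemma \ref{key} can be used.

\subsection{The shape of the free boundary}

The function $f(u)\ge0$ is supported in $\overline B_{R/2}$, and $c\le M(t)\le C$ because $\omega(u)$ is a compact set of ground states. Define
\[
S(t,x):=H(0,x)+\int_0^tf(u(\tau,x))\,d\tau,\qquad b(t):=\frac{\int xS(t,x)\,dx}{\int S(t,x)\,dx}.
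\]
Then $|b|\le R/2$. By Proposition \ref{loc}, $\int u\le Ch^2$. So \eqref{mass} gives
\begin{equation}\label{h}
|\Omega(t)|=\mu\int_0^tM+O(h^2),\qquad ct\le h^N\le Ct,\qquad h(t)-h(t-h(t)^2)\le C.
\end{equation}
If $|p|\le R/2$ and $\Omega(t)\subset B_\rho(p)$, comparison with a harmonic function gives
\begin{equation}\label{harm}
u(\tau,x)\le C\big(|x-p|^{2-N}-\rho^{2-N}\big)\qquad(\tau\le t,\ R\le|x-p|\le\rho).
\end{equation}

Let $2R\le|x|\le h-C_1$ with $C_1$ large, and put $d=\min\{|x|,h-|x|\}$. By \eqref{shell} and \eqref{h}, $u$ solves the heat equation in the backward parabolic cylinder of radius $d/2$ at $(t,x)$. By \eqref{harm}, $u\le Cd|x|^{1-N}$ there. Interior estimates yield
\begin{equation}\label{grad}
|\nabla u(t,x)|\le C(1+|x|)^{1-N}\qquad(|x|\le h-C_1).
\end{equation}
For $|x|\ge h-C_1$, \eqref{harm} gives $u\le Ch^{1-N}$. Using these bounds along a ray, and \eqref{refl} to pass from one ray to another, we get
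\begin{equation}\label{osc}
|u(t,x)-u(t,y)|\le C(1+|x|)^{1-N}\qquad\text{if }\big||x|-|y|\big|\le R.
\end{equation}

\begin{lem}\label{sphere}
For $x\in\Gamma(t)$ we have $\big||x-b(t)|-h(t)\big|\le C/h(t)$.
\end{lem}

\begin{proof}
Fix $t$ and put $r=|x-b|$. Let $\rho_-\le h\le\rho_+$ be the extreme values of $r$ on $\Gamma$, and let $d=\rho_+-\rho_-$. The Duvaut transform $W:=\int_0^tu\,d\tau$ is positive exactly in $\Omega=\Omega(t)$, and
\[
\Delta W=\mu^{-1}\one_\Omega+u-S.
\]
Let $O$ be a rotation about $b$, and write $g^O=g\circ O$. With $\Phi$ the fundamental solution of $-\Delta$, we have $W-W^O=P+Q$, where
\[
P:=\mu^{-1}\Phi*(\one_\Omega^O-\one_\Omega),\qquad Q:=\Phi*(S-S^O)-\Phi*(u-u^O).
\]
The function $S-S^O$ has zero mass and zero first moments, so its potential is $O(tr^{-N})$ for large $r$. By \eqref{osc}, $|u-u^O|$ is dominated by a radial function of mass $Ch$, so its potential is $O(hr^{2-N})$. Hence $|Q|\le C$ for $r\ge h/2$.

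The function $P$ tends to $0$ at infinity and is subharmonic off the closure of $\{W^O>0=W\}$. That set lies in $r\ge h/2$, and $P\le-Q\le C$ on it. So $P\le C$ everywhere, and $W-W^O\le C$ for $r\ge h/2$.

In the part of the annulus $h/2<r<\rho_+$ where $W>W^O$, we have $\Delta(W-W^O)\ge u-u^O\ge-Ch^{-2}$. The maximum principle gives
\[
W-W^O\le C(\rho_+^2-r^2)/h^2\quad\text{in this annulus}.
\]
Any point with $r=\rho_-$ can be rotated into $\Gamma$, so $W\le Cd/h$ on $r=\rho_-$. The same bound holds for $r\ge\rho_-$, where $W$ is subharmonic.

Now take $p\in\Gamma$ with $|p-b|=\rho_+$. Since $\Delta W\ge\mu^{-1}$ in $\Omega\cap B_d(p)$, the nondegeneracy estimate for the obstacle problem \cite{C} gives $\sup_{B_d(p)}W\ge d^2/(2N\mu)$. Therefore $d\le C/h$.
\end{proof}

\subsection{Convergence of the center}

\begin{lem}\label{center}
There is a point $x_0$ such that $z(t)\to x_0$ and $b(t)\to x_0$.
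\end{lem}

\begin{proof}
Fix $\delta>0$, take $T$ large, and put $\Lambda_0:=\max\{z_1(T),b_1(T)\}+\delta$. We apply Lemma \ref{key} with $\beta=\beta_1+\beta_2$. The first term accounts for the initial error and the second for the free boundary.

Let $g(y):=\sup_{\lambda\ge\Lambda_0}\max\{w(T,y;\lambda),0\}$. This function is continuous, has compact support and vanishes for $s=0$. By \eqref{osc}, $g\le C|y|^{1-N}$. The argument that gave (b) in Lemma \ref{key} shows that $g=0$ for $|y|\le\rho_T$, where $\rho_T\to\infty$ as $T\to\infty$. Let $\beta_1$ solve the heat equation in $s>0$, with zero boundary values and $\beta_1(T,\cdot)=g$. By odd reflection and the gradient bound for the heat kernel, $\beta_1\le\varepsilon_1(t)s$ for $|y|\le R$, where
\[
\varepsilon_1(t):=C\int\frac{g(y)\,dy}{(t-T+|y|^2)^{(N+1)/2}},\qquad\sup\varepsilon_1+\int_T^\infty\varepsilon_1\le C\rho_T^{2-N}.
\]

Choose $c_1,c_2>0$ with $c_1t^{1/N}\le h/2$ and $2h\le c_2t^{1/N}$. Let $\chi(x')\ge0$ be smooth, equal to $0$ near the origin and to $1$ for $|x'|\ge c_1/2$. For large $K$, the function $Z:=\chi(x')+K(1-e^{-s})$ satisfies $Z\ge1$ for $|y|\ge c_1$, and $-\Delta Z\ge1$ for $|y|\le c_2$. Put
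\[
\beta_2:=C_2\,t^{-1}Z(t^{-1/N}y),
\]
with $C_2$ to be fixed below. For $|y|\le2h$ we have $(\partial_t-\Delta)\beta_2\ge C_2(t^{-1-2/N}-Ct^{-2})\ge0$. For $|y|\le R$ we have
\[
\beta\le\varepsilon(t)s,\qquad\varepsilon(t):=\varepsilon_1(t)+C_2Kt^{-1-1/N}.
\]
So \eqref{beta} holds with $\Lambda(t):=\Lambda_0+(L/c_0)\int_T^t\varepsilon$. Moreover, $\sup\varepsilon$ and $\int_T^\infty\varepsilon$ tend to $0$ as $T\to\infty$.

\smallskip\noindent
{\bf Claim.} {\it If $b_1\le\Lambda+1/h$ on $[T,T']$, then \eqref{wb} holds and $b_1\le\Lambda+Ch^{1-N}$ on $[T,T']$.}
\smallskip

Let $\Lambda(t)\le\lambda\le R_0$, $x^-\notin\Omega(t)$ and $x^+\in\Omega(t)$. Then $h/2\le|y|\le2h$, and by Lemma \ref{sphere},
\[
|x^+-b|^2=|x^--b|^2+4s(\lambda-b_1)\ge h^2-C.
\]
So \eqref{harm}, with $p=b$ and $\rho=h+C/h$, gives $w\le Ch^{-N}\le C_2/t\le\beta_2$. This fixes $C_2$, independently of $T$ and $T'$. Lemma \ref{key} now yields \eqref{wb}.

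Next fix $t\in[T,T']$ and put $\lambda=\Lambda(t)$. We may assume $\lambda\le R/2$, since otherwise $b_1\le\lambda$. The function
\[
k(x):=(x_1-\lambda)\min\{1,\,R^N|x-\lambda e_1|^{-N}\}
\]
equals $x_1-\lambda$ on the support of $f(u)$. Also, $-\Delta k$ is the measure with density $\frac NR(x_1-\lambda)$ on $\partial B_R(\lambda e_1)$. Testing \eqref{weak} with $k$ gives
\[
\int_T^t\!\!\int(x_1-\lambda)f(u)=\int k\,[H(t,\cdot)-H(T,\cdot)]+\frac NR\int_T^t\!\!\int_{|y|=R,\,s>0}s\,w(\tau,y;\lambda).
\]
The first term on the right is $O(h)$. The second is at most $C\int_T^\infty\varepsilon$, because $\lambda\ge\Lambda(\tau)$. Since $b_1(T)\le\lambda$, we get $(b_1(t)-\lambda)\int S(t,\cdot)\le Ch$. As $\int S(t,\cdot)\ge ch^N$, the claim follows.

\smallskip
For large $T$ we have $Ch^{1-N}<1/h$. By continuity, the conclusions of the claim hold for all $t\ge T$. With the last part of Lemma \ref{key}, this shows that
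\[
\limsup_{t\to\infty}\max\{z_1,b_1\}\le\max\{z_1(T),b_1(T)\}+2\delta
\]
for all large $T$. So $\max\{z_1,b_1\}$ converges. Reversing the $x_1$-axis, so does $\min\{z_1,b_1\}$. If the two limits differ, then $z_1-b_1$ eventually has a fixed sign. In either case $z_1$ converges, and the same is true of the other coordinates. Let $x_0=\lim z(t)$. The barycenter of $f(u(t,\cdot))$ tends to $x_0$, and hence so does $b(t)$.
\end{proof}

\subsection{Reduction to a radial equation}

Fix a smooth, radially nonincreasing function $\chi\not\equiv0$ supported in $B_1$. For a ground state $V$ centered at $0$, the matrix $\int\partial_iV\partial_j\chi$ is a positive multiple of the identity. By the implicit function theorem, there is a $C^1$ curve $\zeta(t)\to x_0$ such that
\begin{equation}\label{gauge}
\int_{B_1}\hat u\,\nabla\chi=0,\qquad\hat u(t,x):=u(t,\zeta(t)+x).
\end{equation}
From now on $r=|x|$, and a bar denotes the mean over $\partial B_r$. Let $\bar u$ be the mean of $\hat u$. We shall show that $\bar u$ solves the equation up to an error that is integrable in time. This rests on a Liouville property. The idea of showing first that an ancient solution is a polynomial in $t$ is taken from \cite{CM}.

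\begin{lem}\label{liou}
Let $V$ be a ground state centered at $0$, let $\cL:=\Delta+f'(V)$, and let $\xi:(-\infty,0]\to\R^N$ be bounded and measurable. Suppose that
\[
\varphi_t=\cL\varphi+\xi(t)\cdot\nabla V,\quad|\varphi|\le C(1+r)^{1/2},\quad\bar\varphi=0,\quad\int\varphi\,\nabla\chi=0
\]
for $t\le0$. Then $\varphi\equiv0$.
\end{lem}

\begin{proof}
Let $g$ be any solution of $g_t=\cL g$ with $\bar g=0$. Put $Q_\rho=(-\rho^2,0)\times B_\rho$, with $\rho$ large. Let $\eta$ be a standard cutoff, radial in $x$, that equals $1$ on $Q_\rho$ and vanishes near the parabolic boundary of $Q_{2\rho}$. Then
\[
(\partial_t-\cL)(\eta g)=(\eta_t-\Delta\eta)g-2\nabla\eta\cdot\nabla g.
\]
Since $g$ solves the heat equation for $r>\rho/2$, the right side has $L^2$ norm at most $C\rho^{-2}\|g\|_{L^2(Q_{3\rho})}$. Multiplying by $(\eta g)_t$ and using $\mathcal Q\ge0$ at $t=0$, we get
\[
\|g_t\|_{L^2(Q_\rho)}\le C\rho^{-2}\|g\|_{L^2(Q_{3\rho})}.
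\]

Let $X(t)=\int_0^t\xi$. We apply this estimate repeatedly to $g=\varphi-X\cdot\nabla V$ and its time derivatives. Since $g$ has polynomial growth, letting $\rho\to\infty$ shows that $g$ is a polynomial in $t$. So is $X$, because $\int g\,\nabla\chi=-cX$. Thus $\varphi$ is a polynomial in $t$. Being bounded in $t$, it does not depend on $t$, and $\cL\varphi=-\xi\cdot\nabla V$ with $\xi$ constant.

Multiply this equation by $\xi\cdot\nabla V$, cut off between $B_\rho$ and $B_{2\rho}$, and integrate by parts. By \eqref{tail}, $\int_{B_\rho}|\xi\cdot\nabla V|^2\le C\rho^{-1/2}$. So $\xi=0$. Near infinity, $\varphi$ is harmonic with mean zero and sublinear growth, so $\varphi=O(r^{1-N})$. Hence $\varphi\in H^1$ and $\mathcal Q(\varphi)=0$. Lemma \ref{form} and $\int\varphi\,\nabla\chi=0$ give $\varphi=0$.
\end{proof}

\begin{lem}\label{radial}
We have $|\zeta'|\le Ch^{1/2-N}$, and for $r\le h/2$,
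\begin{equation}\label{ubar}
|\bar u_t-\Delta\bar u-f(\bar u)|\le C_3\,t^{-1-1/N}(1+r)^{2-N}.
\end{equation}
\end{lem}

\begin{proof}
Put $\psi:=\hat u-\bar u$ and $\cE(t):=\sup_x|\psi(t,x)|(1+r)^{-1/2}$. We differentiate \eqref{gauge} in $t$. Radial functions are orthogonal to $\nabla\chi$, so we obtain $|\zeta'|\le C\cE$. For $r\le3h/4$,
\begin{equation}\label{psi}
\psi_t-\Delta\psi=G-\bar G,\qquad\bar u_t-\Delta\bar u-f(\bar u)=\bar G,
\end{equation}
where $G:=f(\hat u)-f(\bar u)+\zeta'\cdot\nabla\hat u$. By \eqref{grad}, $|G|\le C\cE(1+r)^{1-N}$.

We claim that $\cE h^{N-1/2}$ is bounded. Otherwise, choose $t_n\to\infty$ at which this quantity attains its running maximum and tends to infinity. Put $\cE_n=\cE(t_n)$. Then $\cE\le C\cE_n$ on $[t_n/2,t_n]$. Let $x_n$ realize the supremum $\cE_n$, and put $r_n=1+|x_n|$. By \eqref{osc}, $\cE_nr_n^{N-1/2}\le C$. So $r_n=o(h(t_n))$, and in particular $r_n^2=o(t_n)$. We pass to a subsequence and distinguish two cases.

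Suppose $r_n\to\infty$, and consider $\psi(t_n+r_n^2t,r_nx)/(\cE_nr_n^{1/2})$. The rescaled source term is $O(r_n^{5/2-N})$ away from the origin. So these functions converge to a nonzero solution of the heat equation in $(-\infty,0]\times(\R^N\setminus\{0\})$, bounded by $C|x|^{1/2}$. The singularity at $0$ is removable, and interior gradient estimates show that the limit is constant in $x$. Hence it is zero, a contradiction.

Suppose $r_n$ is bounded. Then $\hat u(t_n+\cdot,\cdot)$ tends to a ground state $V$, $\zeta'(t_n+\cdot)/\cE_n$ has a weak-$*$ limit $\xi$, and $\psi(t_n+\cdot,\cdot)/\cE_n$ tends locally uniformly to some $\varphi\not\equiv0$. This contradicts Lemma \ref{liou}. The claim is proved.

Interior estimates for \eqref{psi} now give $|\nabla\psi|\le Ch^{1/2-N}(1+r)^{-1/2}$ for $r\le h/2$. The functions $f'(\bar u)\psi$ and $\zeta'\cdot\nabla\bar u$ have mean zero, and $f(\hat u)=f(\bar u)=0$ for $r\ge R$. So only quadratic terms remain in $\bar G$, and for $r\le h/2$,
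\[
|\bar G|\le Ch^{1-2N}(1+r)^{-1/2}\le Ch^{-N-3/2}(1+r)^{2-N}.
\]
In view of \eqref{h}, this implies \eqref{ubar}.
\end{proof}

\subsection{A zero number argument for the spherical mean}

Put
\[
v(t,r):=r^{N-2}\bar u(t,r),\qquad A(t):=v(t,R).
\]
Let $[A_-,A_+]$ be the set of limit points of $A(t)$. A ground state profile is determined by the constant $A$ in \eqref{tail}, and we denote it by $V_A$. By Lemma \ref{center},
\[
\omega(u)=\{V_A(\cdot-x_0):A_-\le A\le A_+\},\qquad V_A=Ar^{2-N}\ \text{ for }r\ge R.
\]

\begin{prop}\label{profile}
$A_-=A_+$.
\end{prop}

\begin{proof}
Suppose that $A_-<A_+$.

\smallskip\noindent
{\bf Step 1:} {\it The outer boundary.}

Compare $u$ with a harmonic function in the annulus $R<|x-x_0|<h(t)+3R_0$, over the time interval $[t/2,t]$. At time $t$ this gives
\[
u\le[A_++o(1)]\big(|x-x_0|^{2-N}-(h+3R_0)^{2-N}\big)+Ce^{-ct/h^2}.
\]
By \eqref{h}, it follows that $\limsup v(t,h/2)\le(1-2^{2-N})A_+$. We can therefore fix $A_*$ and $d>0$ such that
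\begin{equation}\label{outer}
I':=[A_*-2d,A_*+2d]\subset(A_-,A_+),\qquad v(t,h/2)<A_*-2d\ \text{ for large }t.
\end{equation}

\smallskip\noindent
{\bf Step 2:} {\it The reaction zone acts as a boundary condition at $r=R$.}

The heights $a=V_A(0)$ fill an interval, and $A$ is a $C^2$ function of $a$. In the interior of this interval, $\partial_aV$ is a nontrivial solution of a linear ordinary differential equation, equal to $(dA/da)\,r^{2-N}$ for $r\ge R$. So $dA/da\ne0$, and $V_A$ is $C^2$ in $A\in(A_-,A_+)$. The function $\phi_A:=\partial_AV_A$ satisfies
\[
\cL_A\phi_A:=\Delta\phi_A+f'(V_A)\phi_A=0,\qquad\phi_A(R)=R^{2-N}.
\]
In particular, the radial Dirichlet problem for $\cL_A$ in $B_R$ is invertible, uniformly for $A\in I'$.

Put $\varepsilon(t):=\|\bar u_t(t,\cdot)\|_{L^\infty(B_R)}+t^{-(1+1/N)/2}$. By \eqref{basic}, local estimates for the linear equation satisfied by $u_t$, and the bound on $\zeta'$, we have
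\[
\varepsilon\to0,\qquad\int^\infty\varepsilon^2<\infty,\qquad|A'|\le C\varepsilon.
\]
When $A(t)\in I'$, the function $\varphi:=\bar u-V_{A(t)}$ is $o(1)$ in $B_R$ and vanishes at $r=R$. By \eqref{ubar},
\[
\cL_A\varphi=\bar u_t+O(\varphi^2+\varepsilon^2).
\]
Hence $|\varphi|\le C\varepsilon$ in $B_R$. Multiply this equation by $\phi_Ar^{N-1}$ and integrate over $(0,R)$, using $\bar u_t=A'\phi_A+\varphi_t$ and $\varphi_r(t,R)=R^{2-N}v_r(t,R)$. We find
\begin{equation}\label{bc}
R^{3-N}v_r(t,R)=\gamma(A)A'+q'+O(\varepsilon^2)\qquad\text{when }A(t)\in I',
\end{equation}
where
\[
\gamma(A):=\int_0^R\phi_A^2r^{N-1}dr>0,\qquad q:=\int_0^R\phi_A\varphi\,r^{N-1}dr=O(\varepsilon).
\]

\smallskip\noindent
{\bf Step 3:} {\it No new oscillation is created.}

For large $T$, let $\Sigma:=\{(t,r):t\ge T,\ R\le r\le h(t)/2\}$ and
\[
\delta(t):=d+C_3\int_T^t\tau^{-1-1/N}d\tau\le\tfrac32d.
\]
By \eqref{ubar},
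\begin{equation}\label{veq}
\big|v_t-r^{N-3}(r^{3-N}v_r)_r\big|\le\delta'(t)\quad\text{in }\Sigma.
\end{equation}
Define the disjoint, relatively open sets
\[
\Sigma_\pm:=\{(t,r)\in\Sigma:\pm(v-A_*)>\delta(t)\}.
\]

\noindent
{\bf Claim.} {\it Let $T$ be large. If $t_1>T$ and $A(t_1)=A_*\pm2d$, then the component $\mathcal C$ of $\Sigma_\pm$ containing $(t_1,R)$ meets the line $t=T$.}
\smallskip

Suppose not. By \eqref{outer}, the curve $r=h/2$ lies in $\Sigma_-$, and it meets $t=T$. So $\mathcal C$ avoids this curve. We treat the plus sign; the other case follows by reversing signs. Let $t_2>T$ be the first time such that $(t_2,R)\in\mathcal C$ and $A(t_2)\ge A_*+2d$. Put
\[
m:=(v-A_*-\delta)\one_{\mathcal C},\qquad m_0(t):=m(t,R).
\]
The function $m\ge0$ is locally Lipschitz, and it vanishes for $t=T$ and for $r=h/2$. For $t\le t_2$, $m_0(t)>0$ implies $A(t)\in I'$. By \eqref{veq} and \eqref{bc}, for almost every $t\in[T,t_2]$,
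\[
\frac12\frac d{dt}\int_R^{h/2}m^2r^{3-N}dr\le-m_0R^{3-N}v_r(t,R)\le-m_0\big[\gamma(A)A'+q'\big]+C\varepsilon^2.
\]
Where $m_0>0$ we have $A=A_*+\delta+m_0$. Also $\delta'\le C\varepsilon^2$ and $|m_0'q|\le C\varepsilon^2$. Therefore
\[
\frac d{dt}\Big[\frac12\int_R^{h/2}m^2r^{3-N}dr+\int_0^{m_0}\xi\,\gamma(A_*+\delta+\xi)\,d\xi+m_0q\Big]\le C\varepsilon^2.
\]
The bracket vanishes at $t=T$. At $t=t_2$ it is at least $cd^2-C\varepsilon(t_2)$, because $m_0(t_2)\ge d/2$. The constants do not depend on $T$ or $t_1$, so this is impossible for large $T$. The claim is proved.

\smallskip\noindent
{\bf Step 4:} {\it Counting the oscillations.}

Fix such a $T$. There are times $T<\tau_1<\tau_2<\cdots$ with $A(\tau_j)=A_*+(-1)^j2d$. By the claim, $(\tau_j,R)$ is joined to a point $(T,r_j)$ by an arc, and these arcs lie alternately in $\Sigma_-$ and $\Sigma_+$. Consecutive arcs are disjoint, so the Jordan curve theorem gives $r_1<r_2<\cdots\le h(T)/2$. But $|v(T,r_{j+1})-v(T,r_j)|>2d$ for all $j$, which contradicts the continuity of $v(T,\cdot)$.
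\end{proof}

\subsection{Completion of the proofs}

By Proposition \ref{profile}, $u$ converges to a single ground state $V(\cdot-x_0)$. This completes the proof of Theorem \ref{conv}. It follows that
\[
M(t)\to\int_{\R^N}f(V)=N(N-2)|B_1|A.
\]
So \eqref{h} gives $h^N=[N(N-2)\mu A+o(1)]\,t$. Lemmas \ref{sphere} and \ref{center} give $|x-x_0|=h+o(1)$ on $\Gamma(t)$. Theorem \ref{speed}(ii) is proved. \qed

\section{Transition Speed in the Combustion Case, $N=2$}

Let $f$ be of combustion type, let $N=2$, and let $u$ be a transition solution. Put
\[
\cA:=|\Omega(t)|=\pi h^2,\qquad q:=\int_{\Gamma(t)}|\nabla u|=\frac{\cA'}\mu,\qquad D:=\int|\nabla u|^2.
\]
By \eqref{shell}, Theorem \ref{speed}(iii) amounts to
\begin{equation}\label{goal}
\cA(t)=[4\pi\mu\theta+o(1)]\,\frac t{\ln t}.
\end{equation}

\smallskip\noindent
{\bf Step 1:} {\it Two identities.}

We have $\max u(t,\cdot)\to\theta$, and $f$ is nondecreasing near $\theta$. So $0\le F(u)\le(u-\theta)f(u)\le o(1)f(u)$, and hence $2E=D+o(1)M$. Multiplying the equation by $1$ and by $u$ gives
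\[
\int u_t=M-q,\qquad\int uu_t=[\theta+o(1)]M-D=[\theta+o(1)]M-2E.
\]
Eliminating $M$, we get
\begin{equation}\label{Eq}
\big|2E-[\theta+o(1)]q\big|\le C\sqrt{\cA}\,\|u_t\|_2.
\end{equation}
Integrating the second identity in time and using \eqref{mass}, we get
\begin{equation}\label{int}
\frac\theta\mu\cA+\int\Big(\theta u-\frac{u^2}2\Big)=2\int_0^tE+o(\cA)=\int_0^tD+o(\cA).
\end{equation}
The integral on the left is nonnegative for large $t$.

\smallskip\noindent
{\bf Step 2:} {\it We show that}
\begin{equation}\label{Ebound}
E\le\frac{2\pi\theta^2+o(1)}{\ln\cA}.
\end{equation}

Let $n$ be the outer normal at $x\in\Gamma(t)$. By Theorem A(ii), $n\cdot e\ge0$ for every unit vector $e$ with $x\cdot e\ge R_0$. Hence $x\cdot n\ge|x|-R_0\ge h-3R_0$. Since $\int_\Gamma x\cdot n=2\cA$, the length of $\Gamma(t)$ satisfies $|\Gamma|^2\le[4\pi+o(1)]\cA$. By \eqref{energy} and H\"older's inequality,
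\[
-E'\ge\|u_t\|_2^2+\frac{\mu q^3}{2|\Gamma|^2}\ge\|u_t\|_2^2+\frac{q^2}{8\pi+o(1)}\,\frac{\cA'}{\cA}.
\]
Fix $\epsilon\in(0,1/2)$. At a large time with $\theta q\ge2(1-\epsilon)E$, this gives
\begin{equation}\label{ode}
\Big(\frac1E\Big)'\ge\frac{(1-\epsilon)^3}{2\pi\theta^2}\,\frac{\cA'}{\cA}.
\end{equation}
At any other large time we have $\cA'\le CE$, and \eqref{Eq} gives $C\sqrt\cA\,\|u_t\|_2\ge\epsilon E$. So
\begin{equation}\label{ode2}
\Big(\frac1E\Big)'\ge\frac{c\epsilon^2}{\cA}\ge\frac{c'\epsilon^2}E\,\frac{\cA'}{\cA}.
\end{equation}
Since $E\le E(0)$ and $\cA\to\infty$, these two inequalities show that $E\to0$. Then \eqref{ode2} implies \eqref{ode} for large $t$, so \eqref{ode} holds at all large times. Integrating it and letting $\epsilon\to0$ proves \eqref{Ebound}.

\smallskip\noindent
{\bf Step 3:} {\it The lower bound in \eqref{goal}.}

Since $E\to0$, \eqref{int} gives $\cA=o(t)$, and then $\int_0^tD=o(t)$. Now $u\ge\theta-o(1)$ on $B_1$, and $u=0$ outside $B_{\sqrt t}$. The capacity of the annulus between these circles gives
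\[
D(t)\ge\frac{4\pi\theta^2-o(1)}{\ln t}.
\]
Since $\int_0^tD=o(t)$, we can choose $\tau=\tau(t)\le t$ with $\tau/t\to1$ and $D(\tau)\to0$. At time $\tau$, Poincar\'e's inequality gives $\int u\le C\cA\sqrt D=o(\cA)$. So \eqref{int} yields
\[
\cA(t)\ge\cA(\tau)=\Big[\frac\mu\theta+o(1)\Big]\int_0^\tau D\ge[4\pi\mu\theta-o(1)]\,\frac t{\ln t}.
\]

\smallskip\noindent
{\bf Step 4:} {\it The upper bound in \eqref{goal}.}

By Step 3, $\ln\cA=[1+o(1)]\ln t$. Hence \eqref{int} and \eqref{Ebound} give
\[
\cA(t)\le\Big[\frac{2\mu}\theta+o(1)\Big]\int_0^tE\le[4\pi\mu\theta+o(1)]\,\frac t{\ln t}.
\]
This proves \eqref{goal} and completes the proof of Theorem \ref{speed}. \qed

\end{document}
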